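\documentclass[12pt]{amsproc}
\usepackage{amsthm,amssymb,amsmath,mathptmx}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Tropical limits and Newton polytopes]{Tropical limits and Newton polytopes of generalized amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

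\begin{abstract}
The generalized amoebas of Krichever and Eliyashev are defined by logarithmic $1$-forms with imaginary periods. We find their tropical limits in all dimensions. We show that a nondegenerate generalized amoeba is a limit of classical amoebas as a current, and also as a set when the variety is affine. This extends Lang's approximation theorem from curves to degenerations of any dimension. We also answer two questions of Eliyashev by describing the Newton polytope through residues and through Newton--Okounkov bodies.
\end{abstract}
\maketitle

\section*{Introduction.}

Taking logarithms of the absolute values of the coordinates sends an algebraic variety $Y\subset(\C^*)^m$ onto a closed set $\A_Y\subset\R^m$, its \emph{amoeba} \cite{GKZ}. We call such amoebas classical. Two facts make them useful. When $Y$ degenerates, the rescaled amoeba collapses to a tropical variety. When $Y$ is the zero set of a Laurent polynomial $F$, the amoeba is governed by the Ronkin function $R_F$ and the Newton polytope $N_F$ \cite{FPT}, \cite{PR}.

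Krichever \cite{Kr} observed that on a curve the forms $dz_l/z_l$ can be replaced by any logarithmic forms with imaginary periods. Eliyashev \cite{El} carried this over to a compact complex manifold $X$ of dimension $n$ with a simple normal crossing divisor $V$. A vector $\omega=(\omega_1,\dots,\omega_m)$ of such forms defines a map
$$\Log_\omega=\RRe\int\omega:\ X\setminus V\rightarrow\R^m,$$
whose image is the \emph{generalized amoeba} $\A_\omega$. It carries a positive supercurrent $S_\omega$. For $m=n+1$ this current is the Hessian of a convex function $R_\omega$, and the Newton polytope $N_\omega$ is the closure of the set of gradients of $R_\omega$.

There is no polynomial behind this construction, and neither of the two classical facts was available for it in higher dimension. The tropical limit is discussed in \cite[Section 1.4]{El} and was worked out for curves by Lang \cite{Lan}, who deduced that tropical curves are limits of algebraic amoebas even when they are not tropicalizations. In \cite[Section 2.4]{El} Eliyashev asks for an algebro-geometric description of $N_\omega$, and for its relation to Newton--Okounkov bodies. These problems are the subject of our paper.

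The paper has four sections. In the first one we fix the notation and prove that a manifold with a nondegenerate generalized amoeba is Moishezon. This makes algebraic methods available.

In the second section we consider a semistable degeneration $X_t$ of K\"ahler manifolds and forms $\omega_t$ with fixed real residues. We prove that $\A_{\omega_t}$ stays at bounded distance from $\log(1/|t|)\cdot\Pi$, where $\Pi$ is a polyhedral set found by solving Kirchhoff's equations on the dual graph of the central fibre. The supercurrents and the Ronkin functions converge as well (Theorem \ref{th.trop}).

In the third section we compute the vertices of $N_\omega$ from the residues of $\omega$ (Theorem \ref{th.res}). Then we attach to each convex body $K\subset\R^m$ a graded algebra of rational functions on $X$, and show that its Newton--Okounkov body $\Delta(K)\subset\R^n$ satisfies
$$\Vol_n\Delta(K)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Vol_m(K+\varepsilon N_\omega).$$
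So $N_\omega$, if it has interior points, is the shape that minimizes the volume of $\Delta(K)$ among bodies $K$ of given volume (Theorem \ref{th.ok}).

In the fourth section we approximate any nondegenerate generalized amoeba by classical amoebas of rational images of $X$. For $m=n+1$ this supplies Laurent polynomials whose rescaled Ronkin functions and Newton polytopes converge to $R_\omega$ and $N_\omega$ (Theorem \ref{th.appr}). Together with the second section it gives Lang's theorem in higher dimension (Theorem \ref{th.lang}).

Our results have two limits. We treat only those tropical varieties that come from a degeneration. For curves this is essentially no restriction, for $n\geq2$ it is one, and we do not characterize all limits of amoebas; compare \cite{BH}. Also, in the fourth section convergence of sets is proved only when $X\setminus V$ is affine.

Several earlier works are close to ours. Lang's convergence theorem was extended to general tropical curves by Ichikawa \cite{Ich}. For curves with three punctures, the idea that generalized amoebas are limits of classical ones is in \cite[Section 2]{Kr}. In projective families the estimate of Proposition \ref{pr.bound} is akin to known asymptotics of archimedean heights \cite{BP}; our proof is elementary. Harmonic tropicalization over non-archimedean fields is developed in \cite{GJR}. Other debts are noted where they occur.

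\section{Generalized amoebas and their algebraicity.}

\subsection{The amoeba and its supercurrent}
Let $X$ be a connected compact complex manifold of dimension $n\geq1$, let $V=D_1\cup\dots\cup D_s$ be a simple normal crossing divisor, and put $U=X\setminus V$. We set $dd^c=\frac{i}{\pi}\partial\overline\partial$. The letters $c,C$ denote positive constants.

A closed $1$-form with logarithmic poles along $V$ is \emph{imaginary normalized} if all its periods on $U$ lie in $i\R$. Let $\omega=(\omega_1,\dots,\omega_m)$ consist of such forms. We write $\Log_\omega=(x_1,\dots,x_m)$ for a primitive of $\RRe\omega$, and $v_j=-\Res_{D_j}\omega\in\R^m$. Near a point where the components of $V$ are $D_j=\{z_j=0\}$, $j\in S$, we have
\begin{equation}\label{eq.loc}
\Log_\omega=-\sum_{j\in S}v_j\log|z_j|+h,
\end{equation}
where $h$ is pluriharmonic across $V$.

{\bf We always assume that $\Log_\omega$ is proper.} By (\ref{eq.loc}) this means that $0$ is not in the convex hull of $v_j$, $j\in S$, whenever these $D_j$ have a common point. Properness is also used throughout \cite{El}. It does not follow from $v_j\neq0$ alone, as the local form $dz_1/z_1-dz_2/z_2$ shows. Choose a metric on $\OO(V)$ such that $\rho=-\log\|s_V\|\geq1$, where $s_V$ is the canonical section. Then
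\begin{equation}\label{eq.rho}
c^{-1}\rho-c\leq|\Log_\omega|\leq c\rho .
\end{equation}

For $I=\{i_1<\dots<i_n\}$ put $\Omega_I=\omega_{i_1}\wedge\dots\wedge\omega_{i_n}$, and let $c_n=i^{n^2}/(4\pi)^n$.

\begin{definition}
The \emph{generalized amoeba} is $\A_\omega=\Log_\omega(U)$. It is \emph{nondegenerate} if some $\Omega_I$ is not identically zero. Its \emph{supercurrent} $S_\omega$ is the collection of measures
$$S_\omega^{IJ}(\psi)=\RRe\int_U(\psi\circ\Log_\omega)\,c_n\,\Omega_I\wedge\overline\Omega_J,\qquad \psi\in C_c(\R^m).$$
\end{definition}

The same formula with $\omega_l=dz_l/z_l$ defines the supercurrent $S_Z$ of an effective $n$-cycle $Z$ in $(\C^*)^m$. Supercurrents \emph{converge} if all these measures converge weakly. For $\lambda>0$ we put
$$(\delta_\lambda S)^{IJ}(\psi)=\lambda^{-n}S^{IJ}\big(\psi(\cdot/\lambda)\big),$$
so that $S_{\omega/\lambda}=\lambda^{-n}\delta_\lambda S_\omega$.

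Let $m=n+1$, and let $\hat\jmath$ be the complement of $\{j\}$. By \cite[Section 2.3]{El}, which rests on \cite{Lag}, there is a convex function $R_\omega$, the \emph{Ronkin function}, such that
\begin{equation}\label{eq.ronkin}
\partial_j\partial_kR_\omega=(-1)^{j+k}S_\omega^{\hat\jmath\hat k}.
\end{equation}
It is unique up to an affine function. The \emph{Newton polytope} $N_\omega$ is the closure of the set of its subgradients; this agrees with the definition through the order map \cite[Section 2.4]{El}. If $Z$ is the divisor of a Laurent polynomial $F$, then $S_Z$, $R_F$ and $N_F$ are related in the same way \cite{PR}, \cite{El}. Under (\ref{eq.ronkin}) the current $\delta_\lambda S$ corresponds to $\lambda^{-1}R(\lambda\,\cdot)$.

\begin{lemma}\label{lm.conv}
If the Hessians of convex functions $R_\nu$ on $\R^m$ converge weakly, then, after subtracting affine functions, $R_\nu$ converge locally uniformly.
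\end{lemma}
\begin{proof}
We may assume $R_\nu\geq R_\nu(0)=0$. The mean $M(r)$ of $R_\nu$ over the sphere of radius $r$ is convex in $r$, so $M(r)\leq rM'(r)\leq Cr^{2-m}\Delta R_\nu(\overline B_r)$. Hence the $R_\nu$ are locally uniformly bounded, and they form a precompact family. Any two limits differ by an affine function. To make the limit unique, subtract from each $R_\nu$ its projection to the affine functions in $L^2(B_1)$.
\end{proof}

\subsection{The mass of a convex body}
For a smooth function $\phi$ on $\R^m$ we have $dd^c(\phi\circ\Log_\omega)=\frac{i}{4\pi}\sum\phi''_{jk}\,\omega_j\wedge\overline\omega_k$. Therefore
\begin{equation}\label{eq.MA}
\big(dd^c(\phi\circ\Log_\omega)\big)^n=n!\sum_{I,J}(\det\phi''_{IJ}\circ\Log_\omega)\,c_n\,\Omega_I\wedge\overline\Omega_J .
\end{equation}
Suppose $\phi''>0$. Then the matrix $(\det\phi''_{IJ})$ is positive definite. So over a compact set in $\R^m$ each $|\Omega_I\wedge\overline\Omega_J|$ is bounded by a multiple of (\ref{eq.MA}), with a constant independent of $\omega$.

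The following comparison principle goes back to Taylor \cite{Tay}.

\begin{lemma}\label{lm.comp}
Let $u,w$ be plurisubharmonic on $U$, with $u$ locally bounded and $w$ a continuous exhaustion. If $u\leq w+C$, then $\int_U(dd^cu)^n\leq\int_U(dd^cw)^n$.
\end{lemma}
\begin{proof}
Fix a compact set $Q$ and $\varepsilon>0$. For large $M$ the function $\max(u,(1+\varepsilon)w-M)$ equals $u$ near $Q$, and equals $(1+\varepsilon)w-M$ outside a compact set. By Stokes' formula its total mass is $(1+\varepsilon)^n\int_U(dd^cw)^n$. This bounds $\int_Q(dd^cu)^n$.
\end{proof}

A \emph{convex body} is a compact convex set with interior points. We write $h_K$ for the support function of $K$.

\begin{definition}
The \emph{mass} of a convex body $K\subset\R^m$ is $\mu(K)=\int_U\big(dd^c(h_K\circ\Log_\omega)\big)^n$.
\end{definition}

The mass is homogeneous of degree $n$. It is invariant under translations of $K$, since the $x_l$ are pluriharmonic. If $0$ is interior to $K$, then $h_K\circ\Log_\omega$ is an exhaustion. Let $\phi_K$ be the convolution of $h_K$ with a Gaussian. Then $\phi_K-h_K$ is bounded and $\phi_K''>0$. By Lemma \ref{lm.comp} we may replace $h_K$ by $\phi_K$ in the definition of $\mu(K)$. So, by (\ref{eq.MA}), $\mu(K)>0$ exactly when the amoeba is nondegenerate.

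\subsection{Algebraicity}
\begin{theorem}\label{th.moi}
If $\A_\omega$ is nondegenerate, then $\OO(V)$ is big. In particular $X$ is Moishezon.
\end{theorem}
\begin{proof}
We use a theorem of Popovici \cite{Pop}: a line bundle on a compact complex manifold is big if it has a singular metric whose curvature current $T$ is positive and satisfies $\int_XT_{ac}^n>0$. Here $T_{ac}$ is the absolutely continuous part.

Put $u=\phi_K\circ\Log_\omega$. By (\ref{eq.rho}), $u\leq q\rho$ for some integer $q$. In a local trivialization the function $u+q\log|s_V|$ is plurisubharmonic off $V$ and bounded above, so it extends across $V$. These functions are the weights of a singular metric on $\OO(qV)$ with positive curvature $T$. On $U$ we have $T=dd^cu$, whence $\int_XT_{ac}^n=\mu(K)>0$.
\end{proof}

By the theorems of Moishezon and Hironaka, $X$ then has a projective modification on which the preimage of $V$ has simple normal crossings. Pulling back $\omega$ preserves properness and does not change $\A_\omega$, $S_\omega$, $\mu$ or $\OO(U)$. So for these objects we may assume $X$ projective.

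For K\"ahler $X$ put
$$H=\Big\{a\in\R^s:\ \sum a_j[D_j]=0\ \text{ in } H^2(X,\R)\Big\}.$$
This subspace is defined over $\mathbb Q$. By \cite[Theorem 1.1]{El}, taking residues identifies the imaginary normalized forms with $H$. For $a\in H$ let $x_a$ be the real part of the integral, from a fixed base point, of the form with residues $-a_j$. It is linear in $a$, and $|x_a|\leq C|a|\rho$.

\section{The tropical limit.}

\subsection{Harmonic tropical varieties}
Let $(\X,\kappa)$ be a K\"ahler manifold of dimension $n+1$, and let $\pi$ be a proper holomorphic map from $\X$ onto a disc, with connected fibres $X_t$. Let $E_1+\dots+E_r$ be a simple normal crossing divisor with $\pi^*(0)=E_1+\dots+E_q$. We call $E_1,\dots,E_q$ \emph{vertical} and the other components \emph{horizontal}. Everything below concerns small $t\neq0$, and $L=\log(1/|t|)$. The horizontal components cut out a simple normal crossing divisor $V_t$ on the smooth fibre $X_t$.

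Fix vectors $v_{q+1},\dots,v_r\in\R^m$ such that $\sum_{b>q}v_b[E_b\cap X_t]=0$ in $H^2(X_t,\R^m)$. Let $\omega_t$ be the vector of imaginary normalized forms on $X_t$ with residues $-v_b$. As always, $\Log_{\omega_t}$ is assumed proper.

For $a\leq q$ and $b\neq a$ put $c_{ab}=\int_{E_a\cap E_b}\kappa^{n-1}$. Consider Kirchhoff's equations for unknown $v_1,\dots,v_q\in\R^m$:
\begin{equation}\label{eq.kir}
\sum_{b\leq q,\ b\neq a}c_{ab}(v_b-v_a)+\sum_{b>q}c_{ab}v_b=0,\qquad a=1,\dots,q.
\end{equation}
The constant terms add up to $\sum_{b>q}v_b\int_{E_b\cap X_t}\kappa^{n-1}=0$, and the dual graph of $X_0$ is connected. So there is a solution, unique up to a common translation. We fix one.

A \emph{corner} is a point $p\in X_0$ that lies on $n+1$ components $E_{a_0},\dots,E_{a_n}$. Let the vertical ones be $E_{a_0},\dots,E_{a_d}$. Put $u_l=v_{a_l}-v_{a_0}$ for $1\leq l\leq d$, and $u_l=v_{a_l}$ for $l>d$. Let $w_I(p)$ be the maximal minors of the matrix $(u_1,\dots,u_n)$, and let
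$$\tau_p=\{s\in\R^n_{\geq0}:s_1+\dots+s_d\leq1\}.$$

\begin{definition}
The \emph{harmonic tropical variety} $\Pi$ is the union of the polyhedra
$$\Pi_S=\operatorname{conv}\{v_a:a\in S,\ a\leq q\}+\operatorname{cone}\{v_b:b\in S,\ b>q\}$$
over all sets $S$ that contain a vertical index and satisfy $\bigcap_{a\in S}E_a\neq\emptyset$. Its supercurrent is the following sum over the corners:
$$S_\Pi^{IJ}(\psi)=\sum_pw_I(p)\,w_J(p)\int_{\tau_p}\psi\Big(v_{a_0}+\sum_ls_lu_l\Big)\,ds .$$
\end{definition}

\begin{ex}
For $n=1$ the numbers $c_{ab}$ count nodes and marked points. Then $\Pi$ is the image of a harmonic map from the dual graph with unit edge lengths, that is, a harmonic tropical curve as in \cite{Lan}.
\end{ex}

\begin{theorem}\label{th.trop}
The additive constants in $\Log_{\omega_t}$ can be chosen so that the following statements hold as $t\to0$:
\begin{enumerate}
\item The Hausdorff distance between $\A_{\omega_t}$ and $L\,\Pi$ is bounded.
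\item The supercurrents $\delta_LS_{\omega_t}$ converge to $S_\Pi$.
\item If $m=n+1$, then, up to affine functions, $L^{-1}R_{\omega_t}(L\,\cdot)$ converges locally uniformly to the convex piecewise affine function that corresponds to $S_\Pi$ under (\ref{eq.ronkin}).
\end{enumerate}
\end{theorem}

No rationality of the residues is assumed. The proof rests on a uniform version of (\ref{eq.loc}).

\subsection{A uniform estimate}
An \emph{adapted chart} is a coordinate system $z_0,\dots,z_n$ on $\X$, defined near the closed polydisc of radius $2$, with two properties. The components that meet it are $E_{a_l}=\{z_l=0\}$, $0\leq l\leq d'$. Also $\pi=\varepsilon z_0\cdots z_d$, where $d\leq d'$ and $\varepsilon>0$ is a constant. Every point of $X_0$ is the centre of such a chart. We fix finitely many of them, with distinct centres, whose open unit polydiscs cover $X_0$, and hence $X_t$.

\begin{proposition}\label{pr.bound}
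For a suitable choice of the additive constants, in each of these charts
\begin{equation}\label{eq.unif}
\Log_{\omega_t}=-\sum_{l=0}^{d'}v_{a_l}\log|z_l|+h_t,
\end{equation}
where $h_t$ is pluriharmonic and bounded, uniformly in $t$, on the part of $X_t$ in the polydisc of radius $2$.
\end{proposition}
\begin{proof}
We treat one coordinate at a time, so the $v_a$ are now numbers. Choose metrics on $\OO(E_a)$ and put $g_a=-\log\|s_{E_a}\|$. Then $dd^cg_a=\theta_a-[E_a]$ with $\theta_a$ smooth. Put
$$\theta=\sum_{a=1}^rv_a\theta_a,\qquad \varphi_t=\Log_{\omega_t}-\sum_{a=1}^rv_ag_a .$$
The function $\varphi_t$ is smooth on $X_t$, and $dd^c\varphi_t=-\theta$. We have to bound its oscillation.

For $b\neq a$ we have $\int_{E_a}\theta_b\wedge\kappa^{n-1}=c_{ab}$, and $\theta_1+\dots+\theta_q$ is exact. So (\ref{eq.kir}) says that $\theta\wedge\kappa^{n-1}$ has zero integral over each vertical component. These components span $H_{2n}(X_0,\R)$. Hence $\theta\wedge\kappa^{n-1}=d\alpha$ for a smooth form $\alpha$ on a neighborhood of $X_0$.

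\emph{Step 1: the energy.} By Stokes' formula
$$\int_{X_t}d\varphi_t\wedge d^c\varphi_t\wedge\kappa^{n-1}=\int_{X_t}\varphi_t\,d\alpha=-\int_{X_t}d\varphi_t\wedge\alpha .$$
The volume of $X_t$ is constant, so $\|d\varphi_t\|_{L^2(X_t)}\leq C$.

\emph{Step 2: the smooth part of $X_0$.} For $a\leq q$ let $E_a^\circ$ be the complement in $E_a$ of the other vertical components. Near a point of $E_a^\circ$ the family is the product of a ball and a disc, and $\theta=dd^c\eta$. The function $\varphi_t+\eta$ is harmonic on the ball and has bounded energy. So its oscillation on a smaller ball is bounded. As $E_a^\circ$ is connected, there are numbers $\beta_a(t)$ such that $\varphi_t-\beta_a(t)$ is uniformly bounded near each compact subset of $E_a^\circ$. Choose the additive constant so that $\min_a\beta_a(t)=0$, and put $M_t=\max_a\beta_a(t)$.

\emph{Step 3: the rest of the fibre.} Write $\theta=dd^c\eta$ in an adapted chart. The maximum of $\pm(\varphi_t+\eta)$ over a torus $X_t\cap\{|z_l|=r_l\}$ is a convex function of $\log r$, and it increases with $r_l$ for $l>d$. So the extreme values on the closed unit polydisc are attained on the $d+1$ tori where all coordinates except one of $z_0,\dots,z_d$ have modulus $1$. As $t\to0$, each of these tori tends to a compact subset of some $E_a^\circ$. Hence $-C\leq\varphi_t\leq M_t+C$ on $X_t$.

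\emph{Step 4: the numbers $M_t$ are bounded.} Divide the part of $X_t$ in a chart according to which of $|z_0|,\dots,|z_d|$ is smallest. The piece where it is $|z_0|$ is a graph over $z_1,\dots,z_n$ with $|\partial z_0/\partial z_l|\leq1$. On this piece $d\log z_0=-\sum_{l=1}^dd\log z_l$, so $|dg_a|\leq C+C\sum_{l=1}^d|z_l|^{-1}$ for $a\leq q$. The other pieces are similar. We draw two conclusions, both uniform in $t$: the form $dg_a$ is bounded in $L^1(X_t)$, and the part of $X_t$ near the singular set of $X_0$ has small volume. By the first one,
\begin{equation}\label{eq.test}
\int_{X_t}\varphi_t\,\theta_a\wedge\kappa^{n-1}=\int_{X_t}g_a\,dd^c\varphi_t\wedge\kappa^{n-1}=\int_{X_t}dg_a\wedge\alpha=O(1),\qquad a\leq q.
\end{equation}

Suppose that $M_t\to\infty$ along a sequence. We may assume that $\beta_a(t)/M_t\to\overline\beta_a$, so $\min\overline\beta_a=0$ and $\max\overline\beta_a=1$. The functions $\varphi_t/M_t$ are bounded by Step 3, and tend to $\overline\beta_b$ near compact subsets of $E_b^\circ$. Divide (\ref{eq.test}) by $M_t$ and use the second conclusion. In the limit
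$$0=\sum_{b\leq q}\overline\beta_b\int_{E_b}\theta_a\wedge\kappa^{n-1}=\sum_{b\leq q,\ b\neq a}c_{ab}(\overline\beta_b-\overline\beta_a).$$
So $\overline\beta$ is a nonconstant harmonic function on a finite connected graph, which is impossible.
\end{proof}

\subsection{Passage to the limit}
Now we prove Theorem \ref{th.trop}. The local computation is of the kind used in \cite{BJ} for volume forms.

\begin{proof}
On the closed unit polydisc of a chart put $s_l=-L^{-1}\log|z_l|$ for $l\leq d'$. On $X_t\setminus V_t$ these numbers take all nonnegative values with $s_0+\dots+s_d=1+L^{-1}\log\varepsilon$. By (\ref{eq.unif}) the image of this polydisc under $\Log_{\omega_t}$ is at bounded distance from $L\,\Pi_S$, where $S=\{a_0,\dots,a_{d'}\}$. Every polyhedron of $\Pi$ lies in one of these $\Pi_S$. This proves (1).

Define $u_l$ for $1\leq l\leq d'$ as at a corner. On $X_t$ we have
$$\omega_t=2\partial\Log_{\omega_t}=-\sum_{l=1}^{d'}u_l\frac{dz_l}{z_l}+2\partial h_t .$$
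We use the frame $dz_1/z_1,\dots,dz_{d'}/z_{d'},dz_{d'+1},\dots,dz_n$. The flows of the dual vector fields, started in the unit polydisc, stay in the polydisc of radius $2$ for complex time of modulus at most $\log2$. By the gradient estimate for bounded harmonic functions, the coefficients of $\partial h_t$ are bounded. If $d'=n$ and all $|z_l|\leq\delta$, the flows stay there for time $\log(1/\delta)$. So at such points the coefficients are $O(1/\log(1/\delta))$.

Split the integral
$$(\delta_LS_{\omega_t})^{IJ}(\psi)=L^{-n}\RRe\int\psi(\Log_{\omega_t}/L)\,c_n\,\Omega_I\wedge\overline\Omega_J$$
by a partition of unity subordinate to the unit polydiscs. By properness and (\ref{eq.unif}), the $s_l$ are bounded on the support of the integrand. So a chart contributes $O(L^{d'-n})$, and only charts centred at corners matter. A corner $p$ lies in exactly one chart, and the corresponding cut-off function equals $1$ near $p$. In this chart
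$$c_n\bigwedge_{l=1}^n\frac{dz_l}{z_l}\wedge\bigwedge_{l=1}^n\frac{d\overline z_l}{\overline z_l}=L^n\prod_{l=1}^nds_l\,\frac{d\arg z_l}{2\pi}$$
as measures. For $s$ interior to $\tau_p$ all $|z_l|$ tend to zero. Hence the coefficient of $\Omega_I$ tends to $(-1)^nw_I(p)$, and $\Log_{\omega_t}/L$ tends to $v_{a_0}+\sum s_lu_l$. Dominated convergence gives (2).

Statement (3) follows from (2) and Lemma \ref{lm.conv}. The limit is piecewise affine because its Hessian is supported on finitely many hyperplanes.
\end{proof}

\begin{remark}\label{rm.const}
The K\"ahler form was needed only for (\ref{eq.unif}). For a constant family, with $q=1$ and $v_1=0$, this estimate is just (\ref{eq.loc}). So Theorem \ref{th.trop} applies to the constant family of any generalized amoeba.
\end{remark}

\section{The Newton polytope and Newton--Okounkov bodies.}
From now on $\A_\omega$ is nondegenerate.

\subsection{The residue formula}
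Let $m=n+1$. Consider a point $p\in X$ where $n$ components $D_{j_1},\dots,D_{j_n}$ meet. Let $\sigma_p$ be the cone spanned by $v_{j_1},\dots,v_{j_n}$. Let $w(p)\in\R^m$ be the cross product of these vectors, that is, the vector of signed maximal minors.

\begin{theorem}\label{th.res}
The set $N_\omega$ is a polytope. Translate it so that the minimum of each coordinate on it is zero. Then for generic $\xi\in\R^m$ the vertex that maximizes $\langle\xi,\cdot\rangle$ has $k$-th coordinate
$$\sum_{p:\ \sigma_p\,\cap\,(\xi-\R_{\geq0}e_k)\neq\emptyset}|w(p)_k| .$$
\end{theorem}
\begin{proof}
Normalize $R_\omega\geq R_\omega(0)=0$. As $\lambda\to\infty$, the functions $\lambda^{-1}R_\omega(\lambda\,\cdot)$ increase to the support function $h$ of $N_\omega$. Their Hessians converge by Remark \ref{rm.const}, so $h$ is finite by the proof of Lemma \ref{lm.conv}. If $w(p)\neq0$, the map $s\mapsto\sum s_lv_{j_l}$ multiplies $n$-dimensional volume by $|w(p)|$. Therefore
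$$\operatorname{Hess}h=\sum_{p:\ w(p)\neq0}\frac{w(p)\otimes w(p)}{|w(p)|}\ \mathcal H^n|_{\sigma_p},$$
where $\mathcal H^n$ is Hausdorff measure. So $h$ is piecewise linear, and the cone $\sigma_p$ contributes a jump $\pm w(p)$ to its gradient.

Move along a generic line $\xi+\R e_k$. Far in the negative direction $\partial_kh$ is the minimum of the $k$-th coordinate on $N_\omega$. It increases by $|w(p)_k|$ when we cross $\sigma_p$. Finally, $\nabla h(\xi)$ is the required vertex.
\end{proof}

\begin{remark}
For $n=1$ this is Krichever's polygon \cite{Kr}. In the classical case it is the ray shooting rule of \cite{DFS}, with the multiplicities of geometric tropicalization \cite{ST}, \cite{Cu}.
\end{remark}

We normalize the mixed volume by $\mathrm V(K,\dots,K)=\Vol_mK$.

\begin{lemma}\label{lm.mixed}
For $m=n+1$ we have $\mu(K)=m!\,\mathrm V(N_\omega,K,\dots,K)$.
\end{lemma}
\begin{proof}
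The real Monge--Amp\`ere measure of a convex function depends continuously on the function, and its total mass is the volume of the set of subgradients \cite{RT}. So the measure of $\phi_K+\varepsilon R_\omega$ has total mass $\Vol_m(K+\varepsilon N_\omega)$. Smoothing $R_\omega$, we see that this measure is a polynomial in $\varepsilon$ whose coefficients are positive measures. The linear coefficient is
$$\sum_{j,k}(-1)^{j+k}\det(\phi_K'')_{\hat\jmath\hat k}\ \partial_j\partial_kR_\omega .$$
By (\ref{eq.ronkin}) and (\ref{eq.MA}) its mass is $\mu(K)/n!$. The linear coefficient of $\Vol_m(K+\varepsilon N_\omega)$ is $m\mathrm V(N_\omega,K,\dots,K)$.
\end{proof}

The proof uses only (\ref{eq.ronkin}) and (\ref{eq.MA}). So it applies to classical hypersurfaces too, with the mass computed from $\phi_K$.

\subsection{Newton--Okounkov bodies}
Let $m$ be arbitrary, and let $0$ be interior to the convex body $K$. Put
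$$A_k(K)=\{f\in\OO(U):\ |f|\,e^{-k\,h_K\circ\Log_\omega}\ \text{ is bounded}\}.$$
These spaces form a graded algebra of meromorphic functions on $X$. They are defined algebraically by the residues. Namely, $f\in\OO(U)$ lies in $A_k(K)$ if and only if, in each chart as in (\ref{eq.loc}), every Laurent monomial $z^\alpha$ of $f$ satisfies
$$\sum_{j\in S}s_j\alpha_j+k\,h_K\Big(\sum_{j\in S}s_jv_j\Big)\geq0\qquad\text{for all } s_j\geq0.$$
Necessity follows from Cauchy's inequalities. For sufficiency, note that by Dickson's lemma $f$ is locally a combination of finitely many such monomials with holomorphic coefficients.

By Theorem \ref{th.moi} we may take $X$ projective. Fix a full flag of subvarieties that are smooth at a point of $U$, and let $\nu:\C(X)^*\to\Z^n$ be its valuation.

\begin{definition}
The \emph{Newton--Okounkov body} $\Delta(K)\subset\R^n$ is the closure of the set of points $\nu(f)/k$, where $k\geq1$ and $0\neq f\in A_k(K)$.
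\end{definition}

\begin{theorem}\label{th.ok}
The following statements hold:
\begin{enumerate}
\item For any $m$ we have $n!\Vol_n\Delta(K)=\mu(K)<\infty$.
\item For $m=n+1$ we have $\Vol_n\Delta(K)=m\,\mathrm V(N_\omega,K,\dots,K)$. These numbers determine $N_\omega$ up to translation.
\item For $m=n+1$ we have
$$\Vol_n\Delta(K)\geq m\,(\Vol_mN_\omega)^{1/m}(\Vol_mK)^{n/m}.$$
If $N_\omega$ has interior points, equality holds exactly when $K$ is homothetic to $N_\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a rational $\varepsilon\in(0,1)$. Each function $\langle y,\Log_\omega\rangle$ equals some $x_a$, $a\in H$, up to a constant. Approximate $K$ by a polytope. Then approximate the elements of $H$ given by its vertices by rational ones $b_1,\dots,b_q\in H$. By (\ref{eq.rho}) we have $h_K\circ\Log_\omega\geq c\rho-C$, while the errors are small multiples of $\rho$. Let $d$ be a common denominator of the $b_l$, and put
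$$\psi=\frac1{2d}\log\sum_{l=1}^qe^{2d\,x_{b_l}}=\max_lx_{b_l}+O(1).$$
If the approximations are close enough, then
\begin{equation}\label{eq.sand}
(1-\varepsilon)\psi-C\leq h_K\circ\Log_\omega\leq(1+\varepsilon)\psi+C .
\end{equation}

Locally $e^{d\,x_{b_l}}$ is the modulus of a generator of the fractional ideal $\OO(\sum_jd\,b_{lj}D_j)$. Blow up over $V$ to get a projective manifold on which the sum of these $q$ ideals is invertible. Write it as $\OO(dD)$, where $D$ is a $\mathbb Q$-divisor. Then $dd^c\psi$ extends to a smooth semipositive form in $c_1(D)$. So $D$ is nef and $D^n=\int_U(dd^c\psi)^n$. Lemma \ref{lm.comp} and (\ref{eq.sand}) give
$$(1-\varepsilon)^nD^n\leq\mu(K)\leq(1+\varepsilon)^nD^n .$$
In particular $\mu(K)$ is finite and $D$ is big.

A function $f\in\OO(U)$ satisfies $|f|\leq Ce^{\lambda\psi}$ if and only if it is rational and $\operatorname{div}f+\lambda D\geq0$. So by (\ref{eq.sand})
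$$(1-\varepsilon)\Delta(D)\subset\Delta(K)\subset(1+\varepsilon)\Delta(D),$$
where $\Delta(D)$ is the Newton--Okounkov body of $D$ for $\nu$. For a big and nef divisor $n!\Vol_n\Delta(D)=D^n$ \cite{LM}, \cite{KK}. Letting $\varepsilon\to0$ proves (1).

The formula in (2) now follows from Lemma \ref{lm.mixed}. Its right side is the integral of $h_{N_\omega}$ against the surface area measure of $K$. By Minkowski's existence theorem these measures span the measures on the sphere with barycentre zero. So they determine $h_{N_\omega}$ up to a linear function. Statement (3) is Minkowski's first inequality with its equality case. For both theorems see \cite{Sch}.
\end{proof}

\begin{ex}
For a curve, $\Delta(K)$ is a segment of length $\sum_jh_K(v_j)$. Theorem \ref{th.ok} says that this is twice the mixed area of $K$ and the polygon whose sides are the vectors $v_j$ turned by a right angle.
\end{ex}

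\begin{remark}
Statement (1) is a Hilbert--Samuel formula for a metric with toroidal singularities; compare \cite{BBHJ}. For a classical amoeba, (2) is a form of the Bernstein--Kushnirenko theorem.
\end{remark}

\section{Approximation by classical amoebas.}

\subsection{Rational functions with prescribed modulus}
The functions $e^{x_l}$ fail to be moduli of rational functions for two reasons. The residues need not be integers, and the boundary divisors they define need not be principal. Both obstructions lie in one compact group, so recurrence nearly removes them.

\begin{lemma}\label{lm.fun}
Let $X$ be projective and let $U_0\subset U$ be a nonempty affine open set. There are an effective divisor $A$ supported on $X\setminus U_0$, a constant $C$, a sequence of integers $k\to\infty$ and regular functions $f^{(k)}_1,\dots,f^{(k)}_m$ on $U_0$ such that
\begin{enumerate}
\item $\log|f_l^{(k)}|-kx_l\to0$ uniformly on compact subsets of $U_0$;
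\item $\log|f_l^{(k)}|\leq kx_l-\log\|s_A\|+C$ on $U_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Additive constants can be absorbed into the $f_l^{(k)}$, so assume $x_l=x_{a_l}$ with $a_l\in H$. Let $\Lambda$ be the set of $a\in\Z^s$ for which $P_a=\OO(\sum a_jD_j)$ lies in $\Pic^0(X)$. It is a lattice in $H$. So the quotient of $H\times\Pic^0(X)$ by the subgroup $\{(a,P_a):a\in\Lambda\}$ is compact. In a compact group some sequence of multiples of any element tends to zero. Apply this in the $m$-th power of the quotient. We get $k\to\infty$ and $a_l(k)\in\Lambda$ with
$$a_l(k)-ka_l\to0,\qquad P_{a_l(k)}\to\OO_X .$$
For $a\in\Lambda$ let $1_a$ be the canonical rational section of $P_a$. The formula $\|1_a\|=e^{-x_a}$ defines a flat metric on $P_a$.

The Poincar\'e bundle on $X\times\Pic^0(X)$ has a smooth metric that is flat on each $X\times\{b\}$. Over $X\times\{0\}$ it has a holomorphic section of norm $1$. Let $B$ be an affine neighborhood of $0$. As $U_0\times B$ is affine, the restriction of this section to $U_0\times\{0\}$ extends to a regular section $\sigma$ on $U_0\times B$. Its poles are bounded by $A_0\times B$ for an effective divisor $A_0$ supported on $X\setminus U_0$. So $\|\sigma(\cdot,b)\|\leq C\|s_{A_0}\|^{-1}$ for $b$ near $0$. Also $\|\sigma(\cdot,b)\|\to1$ locally uniformly on $U_0$ as $b\to0$.

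Take $a=a_l(k)$ and $b=P_a$. A flat metric is unique up to a constant factor, so we may identify $P_a$ isometrically with the Poincar\'e bundle over $X\times\{b\}$. Put $f_l^{(k)}=\sigma(\cdot,b)/1_a$. Then
$$\log|f_l^{(k)}|-kx_l=\log\|\sigma(\cdot,b)\|+x_{a-ka_l}.$$
The last term is $o(1)\rho$. Both statements follow, with $A=A_0+V$.
\end{proof}

\subsection{The approximation theorem}
Closed sets $G_\nu$ \emph{converge} to $G$ if, for every compact $Q$ and every $\varepsilon>0$, eventually $G_\nu\cap Q$ lies in the $\varepsilon$-neighborhood of $G$ and $G\cap Q$ lies in the $\varepsilon$-neighborhood of $G_\nu$.

\begin{theorem}\label{th.appr}
Let $\A_\omega$ be nondegenerate. There are integers $k\to\infty$ and generically finite meromorphic maps $f^{(k)}:X\dashrightarrow(\C^*)^m$ whose image cycles $Z_k$ have the following properties:
\begin{enumerate}
\item The supercurrents $k^{-n}\delta_kS_{Z_k}$ converge to $S_\omega$.
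\item Let $m=n+1$, and let $F_k$ be an equation of $Z_k$. Then $k^{-m}R_{F_k}(k\,\cdot)\to R_\omega$ locally uniformly, up to affine functions, and $k^{-n}N_{F_k}\to N_\omega$, up to translations.
\item If $m>n$, $X$ is projective and $U$ is affine, then the sets $k^{-1}\A_{Z_k}$ converge to $\A_\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $X$ projective. Take the functions of Lemma \ref{lm.fun}. Let $W_k\subset U_0$ be the set where none of them vanishes, and put $y^{(k)}_l=k^{-1}\log|f_l^{(k)}|$. On compact subsets of $U_0$ the pluriharmonic maps $y^{(k)}$ converge to $\Log_\omega$, and hence $k^{-1}d\log f^{(k)}\to\omega$. By nondegeneracy $f^{(k)}$ is generically finite for large $k$. Let $Z_k$ be the closure of its image, multiplied by its degree. Then $k^{-n}\delta_kS_{Z_k}$ is the supercurrent defined on $W_k$ by the map $y^{(k)}$ and the forms $k^{-1}d\log f^{(k)}$.

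To prove (1) we must show that no extra mass appears near $X\setminus U_0$. By Theorem \ref{th.moi} the divisor $V$ is big. So there is a rational function $g\neq0$ with $\operatorname{div}g\geq A-cV$. Then
\begin{equation}\label{eq.g}
\log|g|\leq c\rho+C,\qquad \log|gf_l^{(k)}|\leq kx_l+c\rho+C .
\end{equation}
Let $K$ be a ball in the simplex $\{\xi_l\geq0,\ \sum\xi_l\leq1\}$, and put
$$u_k=\phi_K\circ y^{(k)}+k^{-1}\log|g| .$$
For $\xi\in K$ the function $k\langle\xi,y^{(k)}\rangle+\log|g|$ is a convex combination of the left sides in (\ref{eq.g}). Using (\ref{eq.rho}) we get
$$u_k\leq h_{K_k}\circ\Log_\omega+C,$$
where $K_k$ is the concentric ball whose radius is larger by $O(1/k)$. So $u_k$ extends from $W_k$ to a plurisubharmonic function on $U$. Subtract a linear function of $\Log_\omega$ from both sides to make the right side an exhaustion. Then truncate the left side from below and apply Lemma \ref{lm.comp}. Removing the truncation gives
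\begin{equation}\label{eq.mass}
\int_{W_k}\big(dd^c(\phi_K\circ y^{(k)})\big)^n\leq\mu(K_k)=\mu(K)+o(1).
\end{equation}

Given $\varepsilon>0$, choose a compact $Q\subset U_0$ that carries all but $\varepsilon$ of the mass of $(dd^c(\phi_K\circ\Log_\omega))^n$. On $Q$ all our forms converge uniformly. So by (\ref{eq.mass}) the set $W_k\setminus Q$ has mass at most $2\varepsilon$ for large $k$. By the remark after (\ref{eq.MA}), this set contributes $O(\varepsilon)$ to the value of the supercurrent on a fixed test function. This proves (1).

Let $m=n+1$. By (1) and Lemma \ref{lm.conv}, the functions $R_k=k^{-m}R_{F_k}(k\,\cdot)$ converge to $R_\omega$ after we subtract affine functions. Let $N_k$ be the corresponding translates of $k^{-n}N_{F_k}$. At each point where $R_\omega$ is differentiable, the subgradients of $R_k$ tend to its gradient. So every point of $N_\omega$ is a limit of points of $N_k$. On the other hand, (\ref{eq.mass}) and Lemma \ref{lm.mixed} give
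$$\mathrm V(N_k,K,\dots,K)\leq\mathrm V(N_\omega,K,\dots,K)+o(1).$$
As $K$ is a ball, these are mean widths up to a constant factor. Hence the $N_k$ are bounded, and any limit contains $N_\omega$ and has no larger mean width. It therefore equals $N_\omega$. This proves (2).

For (3) the difficulty is that the zeros of $f_l^{(k)}$ create new tentacles in the directions $-e_l$. We choose coordinates in which these tentacles cannot return from infinity. Let $\Sigma$ be the union of the cones spanned by $v_j$, $j\in S$, where $\bigcap_{j\in S}D_j\neq\emptyset$. Since $m>n$, its complement contains an open convex cone, and hence a basis of $\Z^m$ lying in this cone. The theorem is invariant under $\mathrm{GL}_m(\Z)$. So we may assume from the start that $\R^m_{\geq0}\cap\Sigma=\{0\}$.

By (\ref{eq.loc}) the amoeba lies at bounded distance from $\Sigma$. So (\ref{eq.rho}) gives $\max_l(-x_l)\geq2c_0\rho-C$ with $c_0>0$. Apply Lemma \ref{lm.fun} with $U_0=U$. Then $y_l^{(k)}\leq x_l+C\rho/k$, and for large $k$
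$$\max_l(-y_l^{(k)})\geq c_0\rho-C\qquad\text{on }W_k .$$
Thus the preimages of a given compact set under all these $y^{(k)}$, and under $\Log_\omega$, lie in one compact subset of $U$. On that subset $y^{(k)}\to\Log_\omega$ uniformly. As $k^{-1}\A_{Z_k}$ is the closure of $y^{(k)}(W_k)$, statement (3) follows.
\end{proof}

\subsection{Lang's theorem in higher dimension}
\begin{theorem}\label{th.lang}
Let $\Pi\subset\R^m$ be the harmonic tropical variety of a degeneration as in Section 2, and suppose $\dim\Pi=n$. There are irreducible $n$-dimensional algebraic varieties $Y_\nu\subset(\C^*)^m$, each dominated by a fibre $X_t$, and numbers $\lambda_\nu\to\infty$, $\gamma_\nu>0$, such that
$$\gamma_\nu\,\delta_{\lambda_\nu}S_{Y_\nu}\to S_\Pi .$$
If $m>n$ and the varieties $X_t\setminus V_t$ are affine, then also $\lambda_\nu^{-1}\A_{Y_\nu}\to\Pi$.
\end{theorem}
\begin{proof}
Since $\dim\Pi=n$, we have $S_\Pi\neq0$. By Theorem \ref{th.trop} the amoeba $\A_{\omega_t}$ is nondegenerate for small $t$. So $X_t$ is Moishezon and K\"ahler, hence projective. Take $t_\nu\to0$ and apply Theorem \ref{th.appr} to $\omega_{t_\nu}$. Let $Y_\nu$ be the support of $Z_k$, where $k=k_\nu$ is large enough. Put $\lambda_\nu=k_\nu\log(1/|t_\nu|)$, and let $\gamma_\nu$ be $k_\nu^{-n}$ times the multiplicity of $Z_k$. Both claims follow from Theorem \ref{th.trop} by a diagonal argument.
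\end{proof}

\begin{remark}
For $\Pi$ to come from a map of the family to a torus, the residues must be integral and the corresponding boundary divisors must be principal on every fibre. Theorem \ref{th.lang} shows that both conditions disappear in the limit. What remains is the existence of the degeneration. We do not know a combinatorial criterion for it when $n\geq2$, nor whether affineness is needed in Theorem \ref{th.appr}(3).
\end{remark}

\end{document}
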